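\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathrm{K}}
\newcommand{\tK}{\tilde{\mathrm{K}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Definable $\mathrm{K}$-homology without the Universal Coefficient Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Lupini's results that the $\K$-homology groups of a separable C*-algebra are definable groups, and that as such they classify UHF algebras up to stable isomorphism and solenoids up to homeomorphism, while the underlying abstract groups do not. We keep track of analytic graphs in place of Borel lifts. One mapping cone then reduces both classifications to a Baire category argument in a procyclic group.
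\end{abstract}

\maketitle

\section*{Introduction}

Brown, Douglas, and Fillmore \cite{BDF} discovered that the extensions of $C(X)$ by the compact operators form a group, and that these groups make up a homology theory $\tK_*(X)$ for compact metrizable spaces. By the work of Voiculescu and Arveson \cite{Voi,Arv}, the essential unital semi-split extensions of any separable unital C*-algebra $A$ likewise form a group $\Ext(A)^{-1}$. Writing $A^+$ for the unitization and $SA$ for the suspension, one obtains the $\K$-homology groups
\[
\K^1(A)=\Ext(A^+)^{-1},\qquad \K^0(A)=\K^1(SA)
\]
of a separable C*-algebra. They carry a natural topology \cite{Dad}, but it is indiscrete for $\K^1$ of a UHF algebra and for $\tK_0$ of a solenoid.

Lupini \cite{Lup} proposed to remember instead the presentation of these groups as quotients of standard Borel spaces. A homomorphism is then called \emph{definable} if it is induced by a Borel map between representatives. We call it \emph{analytic} if its graph, viewed as a set of pairs of representatives, is an analytic set. The purpose of this paper is to give a short proof of the main results of \cite{Lup}, in the following form. The assertions about analytic maps are additions that come with the method.

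\begin{maintheorem}\label{T:A}
For UHF algebras $A$ and $B$, the following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are stably isomorphic;
\item $\K^1(A)$ and $\K^1(B)$ are definably isomorphic;
\item there is an analytic isomorphism $\K^1(A)\to\K^1(B)$.
\end{enumerate}
Every UHF algebra has trivial $\K^0$-group. There are continuum many UHF algebras, no two of them stably isomorphic, whose $\K^1$-groups are all isomorphic as abstract groups.
\end{maintheorem}

\begin{maintheorem}\label{T:B}
For $1$-dimensional solenoids $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item $X$ and $Y$ are homeomorphic;
\item $\tK_0(X)$ and $\tK_0(Y)$ are definably isomorphic;
\item there is an analytic isomorphism $\tK_0(X)\to\tK_0(Y)$.
\end{enumerate}
Every such solenoid has trivial $\tK_1$-group. There are continuum many of them, no two homeomorphic, whose $\tK_0$-groups are all isomorphic as abstract groups.
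\end{maintheorem}

\begin{maintheorem}\label{T:C}
For $i\in\{0,1\}$, $\K^i$ is a contravariant functor from separable C*-algebras to definable groups. Every analytic function with values in $\K^i(A)$ is definable.
\end{maintheorem}

The only earlier proof known to us is the one in \cite{Lup}. It develops $\K$-theory for strict C*-algebras and Borel versions of the theorems of Stinespring and Voiculescu and of Kasparov's Technical Theorem. From these it derives definable exact sequences and a definable Universal Coefficient Theorem (UCT). It then appeals to the rigidity theorem of Bergfalk, Lupini, and Panagiotopoulos \cite{BLP} for the definable groups $\Ext(\Lambda,\ZZ)$. The same authors had earlier obtained the analogue of Theorem~\ref{T:B} for Steenrod homology \cite{BLP0}.

We use none of these results, and no form of the UCT. Two observations make this possible. First, the inverse of an analytic bijection is trivially analytic, so any zigzag of classical isomorphisms induced by *-homomorphisms is analytic. Borel choices need to be made only once, in an abstract setting. Second, in both classification problems a mapping cone has procyclic $\K$-homology $G$, and the group to be studied is $G/\ZZ$. This identification is assembled from maps induced by *-homomorphisms, so textbook exact sequences of abstract groups suffice to establish it. The required rigidity of $G/\ZZ$ then has a short direct proof.

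Several ideas are borrowed. Proposition~\ref{P:criterion} adapts the uniformization argument of Kechris and Macdonald \cite[Lemma~3.7]{KM}, together with the observation in \cite[Section~1.5]{Lup} that a Borel zero class forces the whole equivalence relation to be Borel. For groups with a Polish cover, definable homomorphisms have already been characterized through their graphs; see \cite[Theorem~4.6]{Heart} and \cite[Proposition~4.6]{Exact}. The double cosets in Proposition~\ref{P:Ext} are a variant of Paschke duality \cite{Pas} and of the action on projections in \cite[Section~4.2]{Lup}. Proposition~\ref{P:rigid} is a known case of the rigidity theory of \cite{BLP}, whose Baire category method goes back to Kanovei and Reeken \cite{KR}; we prove it in full. As abstract groups, the $\K$-homology groups of UHF algebras and solenoids have long been known \cite{PP,Han,KS}.

The paper has five sections. Section~\ref{S:definable} gives a criterion for a quotient to be a definable group, and Section~\ref{S:Ext} applies it to prove Theorem~\ref{T:C}. Section~\ref{S:procyclic} concerns the groups $G/\ZZ$, and Section~\ref{S:limits} realizes them in $\K$-homology. Theorems~\ref{T:A} and~\ref{T:B} are deduced in Section~\ref{S:classification}.

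\section{Analytic functions and definable groups}\label{S:definable}

In this section we fix terminology and show that, in the presence of a suitable Polish group action, analytic functions have Borel lifts.

\subsection{Standard Borel spaces}
Analytic sets are closed under countable unions and intersections, and under Borel images and preimages. A $\sigma$-filter is a proper filter closed under countable intersections. We write $B_x$ for the section at $x$ of a subset $B$ of a product. We use the following facts from \cite[14.11, 15.14, 16.1, 18.6]{Kec}, in which $X$ and $Y$ are standard Borel spaces.
\begin{enumerate}
\item[(D1)] An analytic set with analytic complement is Borel.
\item[(D2)] Each orbit of a Borel action of a Polish group on $X$ is Borel.
\item[(D3)] If $\Gamma$ is Polish and $B\subseteq X\times\Gamma$ is Borel, then $\{x: B_x\text{ is comeager}\}$ is Borel.
\item[(D4)] Let $R\subseteq X\times Y$ be Borel, and for each $x\in X$ let $\cF_x$ be a $\sigma$-filter on $Y$ containing $R_x$. Assume that $\{(t,x):B_{t,x}\in\cF_x\}$ is Borel whenever $T$ is standard Borel and $B\subseteq T\times X\times Y$ is Borel. Then $R$ contains the graph of a Borel function $X\to Y$.
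\end{enumerate}

\subsection{Analytic functions}
A \emph{semidefinable set} is a quotient $X=\hat X/E$ of a standard Borel space by an analytic equivalence relation. The class of $x$ is denoted by $[x]$. A standard Borel space is regarded as a semidefinable set with $E$ the relation of equality.

\begin{definition}
A function $f:X\to Y$ between semidefinable sets is \emph{definable} if there is a Borel map $F:\hat X\to\hat Y$, called a \emph{lift}, with $f[x]=[F(x)]$ for all $x$. It is \emph{analytic} if its \emph{graph} $\{(x,y)\in\hat X\times\hat Y: f[x]=[y]\}$ is analytic.
\end{definition}

\begin{lemma}\label{L:analytic}
Definable functions, compositions of analytic functions, and inverses of analytic bijections are analytic. A function into a Borel subset of a countable product of standard Borel spaces is analytic if its coordinates are.
\end{lemma}

\begin{proof}
The graphs in question are obtained from analytic sets by Borel preimages, countable intersections, projections, and exchange of coordinates.
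\end{proof}

\subsection{Definable groups}
An equivalence relation on $\hat Y$ is \emph{idealistic} if each class $C$ can be assigned a $\sigma$-filter $\cF_C$ on $\hat Y$ containing $C$, so that $\{y:B_y\in\cF_{[y]}\}$ is Borel for every Borel $B\subseteq\hat Y\times\hat Y$. (This implies the slightly weaker condition used in \cite{Lup}.) A \emph{definable group} is a group $\hat Y/E$ such that $E$ is Borel and idealistic, and multiplication and inversion are definable. Two such groups are \emph{definably isomorphic} if some isomorphism between them is definable and has a definable inverse.

\begin{proposition}\label{P:criterion}
Let $Y=\hat Y/E$ be a semidefinable set and an abelian group with definable addition. Suppose that a Polish group $\Gamma$ acts in a Borel way on a standard Borel space $Z$, and that a Borel map $r:Z\to\hat Y$ induces a bijection $Z/\Gamma\to Y$. Then $Y$ is a definable group, and every analytic function from a semidefinable set to $Y$ is definable.
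\end{proposition}

\begin{proof}
The orbit $Z_0$ corresponding to $0\in Y$ is Borel by (D2). Since
\[
[y]\neq[y']\iff \exists z\in Z\setminus Z_0\quad [y]=[y']+[r(z)],
\]
$E$ is Borel by (D1). It follows, again by (D1), that every analytic $f:X\to Y$ has a Borel graph. Indeed, $f[x]\ne[y]$ if and only if some $y'$ satisfies $f[x]=[y']$ and $[y']\neq[y]$.

For $C\in Y$ choose $z\in Z$ with $r(z)\in C$, and set
\[
\cF_C=\{S\subseteq\hat Y: r(gz)\in S\text{ for comeager many }g\in\Gamma\}.
\]
This is a $\sigma$-filter containing $C$. It does not depend on $z$, because the possible choices form one orbit and right translations of $\Gamma$ preserve comeager sets.

We claim that $\{t:B_t\in\cF_{e(t)}\}$ is Borel whenever $T$ is standard Borel, $e:T\to Y$ is analytic, and $B\subseteq T\times\hat Y$ is Borel. By (D3), the set
\[
B^*=\{(t,z): (t,r(gz))\in B\text{ for comeager many }g\in\Gamma\}
\]
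is Borel. Now $B_t\in\cF_{e(t)}$ if and only if $(t,z)\in B^*$ for some $z$ with $[r(z)]=e(t)$, if and only if this holds for all such $z$. So the claim follows from (D1).

Taking $e$ to be the quotient map shows that $E$ is idealistic. For an analytic $f:X\to Y$, taking $e(t,x)=f[x]$ shows that (D4) applies to the graph of $f$ and the $\sigma$-filters $\cF_{f[x]}$. This gives a Borel lift of $f$. In particular inversion is definable, as its graph $\{(y,y'):[y]+[y']=0\}$ is Borel.
\end{proof}

\section{Extensions and definable $\K$-homology}\label{S:Ext}

In this section we describe $\Ext(A)^{-1}$ as a set of double cosets in a unitary group, and deduce Theorem~\ref{T:C}.

\subsection{The Ext group}
Let $H$ be a separable infinite-dimensional Hilbert space, $K(H)$ the compact operators, and $\pi:B(H)\to B(H)/K(H)$ the quotient map. We give $B(H)$ the standard Borel structure generated by the matrix coefficients. The algebraic operations and the norm are Borel, and so is $T\mapsto\|\pi(T)\|$, since $K(H)$ is separable. The unitary group $U(H)$ is Polish in the strong topology. For operator-valued maps, $\varphi\equiv\psi$ means that $\varphi-\psi$ takes compact values.

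Suppose that $A$ is a separable unital C*-algebra, with a dense sequence $(a_n)$. The unital completely positive maps $A\to B(H)$ form a compact metrizable space under pointwise weak convergence. Let $\cE(A)$ be the set of those $\varphi$ for which $\pi\circ\varphi$ is multiplicative and isometric. Write $\varphi\approx\psi$ if $v\varphi v^*\equiv\psi$ for some $v\in U(H)$. These conditions can be tested on the $a_n$, so $\cE(A)$ is Borel and $\approx$ is analytic. As in \cite[Section~4.1]{Lup}, we obtain the semidefinable set
\[
\Ext(A)^{-1}=\cE(A)/{\approx}.
\]
Direct sum, followed by a fixed identification $H\oplus H\cong H$, induces a definable addition. A unital representation $\rho$ is \emph{ample} if $\pi\circ\rho$ is injective. The classical theorems of Stinespring and Voiculescu show that $\Ext(A)^{-1}$ is an abelian group, in which every ample representation represents $0$; see \cite[Chapter~3]{HR}.

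A unital *-homomorphism $\alpha:A\to B$ induces the homomorphism $\alpha^*[\varphi]=[(\varphi\circ\alpha)\oplus\rho]$, where $\rho$ is a fixed ample representation of $A$. This formula is a Borel lift, so $\alpha^*$ is definable.

\subsection{Double cosets}

\begin{proposition}\label{P:Ext}
For every separable unital C*-algebra $A$, the group $\Ext(A)^{-1}$ satisfies the hypotheses of Proposition~\ref{P:criterion}.
\end{proposition}

\begin{proof}
Fix an ample representation $\rho$ on $H\oplus H$, and let $U_\rho=\{w\in U(H\oplus H):w\rho w^*\equiv\rho\}$. The map
\[
w\mapsto\big((\rho(a_n)-w\rho(a_n)w^*)_n,\ w\big)
\]
identifies $U_\rho$ with a closed subgroup of the Polish group $K(H\oplus H)^{\mathbb N}\rtimes U(H\oplus H)$, where the compact operators have the norm topology and unitaries act by conjugation. Thus $\Gamma=U_\rho\times U(H)\times U(H)$ is a Polish group. It acts continuously on $U(H\oplus H)$ by
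\[
(w,v_1,v_2)\cdot u=wu(v_1\oplus v_2)^*.
\]

For $u\in U(H\oplus H)$, let $\varphi_u$ and $\psi_u$ be the two diagonal corners of the representation $u^*\rho u$. Set
\[
Z=\{u:\varphi_u,\psi_u\in\cE(A)\},\qquad r(u)=\varphi_u.
\]
Both $Z$ and $r$ are Borel. Acting by $(w,v_1,v_2)$ conjugates the two corners by $v_1$ and $v_2$, modulo compact operators. Hence $Z$ is invariant, and $r$ induces a map $Z/\Gamma\to\Ext(A)^{-1}$.

This map is surjective. Given $\varphi\in\cE(A)$, choose $\psi$ with $[\psi]=-[\varphi]$. Then $u^*\rho u\equiv\varphi\oplus\psi$ for some unitary $u$, so $u\in Z$ and $\varphi_u\equiv\varphi$.

For injectivity, let $u\in Z$. The lower left corner $c(a)$ of $u^*\rho(a)u$ is compact, because $c(a)^*c(a)=\varphi_u(a^*a)-\varphi_u(a)^*\varphi_u(a)$. So is the upper right corner $c(a^*)^*$. Therefore $u^*\rho u\equiv\varphi_u\oplus\psi_u$, and $[\psi_u]=-[\varphi_u]$. If $u'\in Z$ and $[\varphi_{u'}]=[\varphi_u]$, it follows that also $[\psi_{u'}]=[\psi_u]$. So there is a unitary $v=v_1\oplus v_2$ with $vu^*\rho uv^*\equiv u'^*\rho u'$. Then $w=u'vu^*$ belongs to $U_\rho$, and $u'=wuv^*$ is in the orbit of $u$.
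\end{proof}

\subsection{The $\K$-homology groups}
For a separable C*-algebra $A$ we put $SA=C_0((0,1),A)$, $\K^1(A)=\Ext(A^+)^{-1}$, and $\K^0(A)=\K^1(SA)$.

\begin{proof}[Proof of Theorem~\ref{T:C}]
Apply Propositions~\ref{P:Ext} and~\ref{P:criterion} to $A^+$ and $(SA)^+$. We have already seen that the maps induced by *-homomorphisms are definable.
\end{proof}

\begin{remark}
In \cite{Lup}, $\K^i(A)$ is also presented as the group $\K_{1-i}(\mathfrak D(A))$, where $\mathfrak D(A)$ is the essential commutant of an ample representation of $A^+$. Theorems~\ref{T:A} and~\ref{T:B} carry over to that presentation. Paschke's isomorphism $\K^1(A)\to\K_0(\mathfrak D(A))$ sends $[\varphi_u]$ to $[u(1\oplus0)u^*]$; see \cite[Proposition~5.1.6]{HR}. So Proposition~\ref{P:criterion} applies to both groups with the same $Z$, and they are definably isomorphic. The isomorphism $\K_0(\mathfrak D(SA))\cong\K_1(\mathfrak D(A))$ is the boundary map of \cite[Sections~5.3 and~5.4]{HR} for the cone over $A$. By construction it is a zigzag of isomorphisms induced by inclusions, quotient maps, conjugation by an isometry, and $p\mapsto\exp(2\pi\sqrt{-1}\,p)$, so it is analytic. This is enough for Theorem~\ref{T:B}, in view of its condition~(3).
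\end{remark}

\section{Quotients of procyclic groups}\label{S:procyclic}

In this section we compare analytic and abstract isomorphisms between quotients of procyclic groups by $\ZZ$.

A \emph{supernatural number} is a formal product $\nu=\prod_p p^{\nu_p}$ over the primes, with $\nu_p\in\{0,1,\dots,\infty\}$. We only consider those that are not integers. Write $\nu\sim\mu$ if $r\nu=s\mu$ for some positive integers $r,s$. If $\nu$ is the least common multiple of a sequence $n_0\mid n_1\mid\cdots$, set
\[
G_\nu=\varprojlim_k\ZZ/n_k\cong\prod_p\ZZ_p/p^{\nu_p}\ZZ_p,
\]
where $\ZZ_p$ is the group of $p$-adic integers and $p^\infty\ZZ_p=0$. This compact group contains $\ZZ$ as a dense subgroup, and its open subgroups are the $mG_\nu$ with $m\geq1$. Its order as a profinite group is $\nu$. Recall that Lagrange's formula $|G|=[G:L]\,|L|$ holds for closed subgroups $L$ of profinite groups $G$ \cite[I.1.3]{Ser}. We regard $G_\nu/\ZZ$ as a semidefinable set via the coset relation on $G_\nu$.

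\subsection{Analytic isomorphisms}

\begin{proposition}\label{P:rigid}
If there is an analytic isomorphism $f:G_\nu/\ZZ\to G_\mu/\ZZ$, then $\nu\sim\mu$.
\end{proposition}

\begin{proof}
Proposition~\ref{P:criterion}, applied to the translation action of $\ZZ$ on $G_\mu$, gives a Borel lift $F:G_\nu\to G_\mu$. The Borel function $F(x+y)-F(x)-F(y)$ takes values in $\ZZ$. By the Baire category theorem, it equals a constant $c$ on a comeager subset of some $U\times V$, where $U$ and $V$ are cosets of an open subgroup $W$ of $G_\nu$.

Fix $t\in W$. Translation by $t$ preserves $U$ and $V$, so for comeager many $(x,y)\in U\times V$,
\[
F(x+t)+F(y)=F(x+y+t)-c=F(x)+F(y+t).
\]
By the Kuratowski--Ulam theorem, there is a $y$ for which this holds for comeager many $x\in U$. Hence $F(x+t)-F(x)$ has a constant value $h(t)$ on a comeager subset of $U$. For $s,t\in W$, evaluating
\[
F(x+s+t)-F(x)=\big(F(x+s+t)-F(x+s)\big)+\big(F(x+s)-F(x)\big)
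\]
at a generic $x\in U$ shows that $h:W\to G_\mu$ is a homomorphism. It is continuous, since $h(mW)\subseteq mG_\mu$ for all $m\geq 1$.

By construction, $h(t)+\ZZ=f(t+\ZZ)$. As $f$ is injective, $\ker h$ is countable. As $f$ is surjective and $W$ has finite index, $G_\mu/h(W)$ is countable. Both groups are compact Hausdorff, hence finite. Lagrange's formula now gives
\[
\nu=[G_\nu:W]\,|\ker h|\,|h(W)|,\qquad \mu=[G_\mu:h(W)]\,|h(W)|,
\]
and so $\nu\sim\mu$.
\end{proof}

\subsection{Abstract isomorphisms}

\begin{lemma}\label{L:abstract}
There are continuum many pairwise inequivalent $\nu$ for which the groups $G_\nu/\ZZ$ are isomorphic as abstract groups.
\end{lemma}

\begin{proof}
Consider the $\nu$ with $\nu_p\in\{1,2\}$ for all $p$. Two of them are equivalent only if they differ at finitely many primes, so they fall into continuum many classes. For such a $\nu$ and any prime $p$, the map $\ZZ/p\to G_\nu/pG_\nu$ is an isomorphism. Apply the snake lemma to multiplication by $p$ on $0\to\ZZ\to G_\nu\to G_\nu/\ZZ\to0$. It shows that multiplication by $p$ on $G_\nu/\ZZ$ is surjective, with kernel isomorphic to $\{x\in G_\nu:px=0\}\cong\ZZ/p$. By the structure theorem for divisible groups, $G_\nu/\ZZ$ is the direct sum of $\QQ/\ZZ$ and a rational vector space. The latter has dimension $2^{\aleph_0}$, by cardinality.
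\end{proof}

\section{Inductive limits of rank one}\label{S:limits}

In this section we carry out the one computation needed for Theorems~\ref{T:A} and~\ref{T:B}. All C*-algebras are now separable and nuclear.

\subsection{Properties of $\K$-homology}
We use four classical facts, each of which concerns abstract groups only. See \cite[Chapters~5 and~9]{HR} for the first two, \cite[Section~4]{Cun} for the third, and \cite[Theorem~7.1]{Sch} together with \cite[Section~7.4]{HR} for the last.
\begin{enumerate}
\item[(K1)] A short exact sequence $0\to J\to A\to B\to0$ induces a natural six-term exact sequence
\[
\cdots\to\K^i(B)\to\K^i(A)\to\K^i(J)\to\K^{1-i}(B)\to\cdots.
\]
The cone $CA=C_0([0,1),A)$ has trivial $\K$-homology.
\item[(K2)] The corner embedding $A\to K(H)\otimes A$ induces isomorphisms in $\K$-homology.
\item[(K3)] If $0\to K(H)\to\mathcal T_0\to C_0(0,1)\to0$ is the reduced Toeplitz extension, then $\mathcal T_0\otimes A$ has trivial $\K$-homology.
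\item[(K4)] If $A$ is the closure of an increasing union of C*-subalgebras $A_k$, then the restriction maps give an exact sequence
\[
0\to{\varprojlim}^1\,\K^{1-i}(A_k)\to\K^i(A)\to\varprojlim\K^i(A_k)\to0.
\]
\end{enumerate}

\subsection{Mapping cones}
The mapping cone of a *-homomorphism $\alpha:A\to B$ is
\[
C_\alpha=\{(a,f)\in A\oplus CB:f(0)=\alpha(a)\}.
\]
The sequence $0\to SB\to C_\alpha\to A\to0$ maps to $0\to SB\to CB\to B\to0$, whose boundary maps are isomorphisms. So (K1) gives, for $j\in\{0,1\}$, an exact sequence
\begin{equation}\label{E:cone}
\K^j(B)\xrightarrow{\alpha^*}\K^j(A)\to\K^j(C_\alpha)\to\K^j(SB)\cong\K^{1-j}(B)\xrightarrow{\alpha^*}\K^{1-j}(A).
\end{equation}
The next lemma uses Cuntz's description \cite{Cun} of Bott periodicity.

\begin{lemma}\label{L:suspension}
For $i\in\{0,1\}$ there is an analytic isomorphism $\K^i(SA)\to\K^{1-i}(A)$.
\end{lemma}

\begin{proof}
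For $i=1$ the two groups are equal by definition. For $i=0$ we must compare $\K^1(S^2A)$ with $\K^1(A)$. The mapping cone $D$ of the surjection $\mathcal T_0\otimes A\to SA$ fits into exact sequences
\[
0\to S^2A\to D\to\mathcal T_0\otimes A\to0,\qquad 0\to K(H)\otimes A\to D\to CSA\to0.
\]
By (K1)--(K3), each of the *-homomorphisms $S^2A\to D\leftarrow K(H)\otimes A\leftarrow A$ induces an isomorphism on $\K^1$. Now apply Lemma~\ref{L:analytic}.
\end{proof}

\begin{proposition}\label{P:rank-one}
Let $A$ be the closure of the union of C*-subalgebras $A_0\subseteq A_1\subseteq\cdots$, and fix $i\in\{0,1\}$. Suppose that $\K^{1-i}(A_k)=0$ and $\K^i(A_k)\cong\ZZ$ for all $k$, and that restriction $\K^i(A_k)\to\K^i(A_0)$ is multiplication by $n_k\geq1$, where $n_k\to\infty$. Let $\nu$ be the least common multiple of the $n_k$. Then $\K^i(A)=0$, and there is an analytic isomorphism $G_\nu/\ZZ\to\K^{1-i}(A)$.
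\end{proposition}

\begin{proof}
By (K4), $\K^i(A)\cong\bigcap_kn_k\ZZ=0$.

Let $D_k$ and $D$ be the mapping cones of the inclusions $A_0\to A_k$ and $A_0\to A$. Then $D$ is the closure of the increasing union of the $D_k$. From \eqref{E:cone}, with $j=1-i$ and with $j=i$, we get
\[
\K^{1-i}(D_k)=0,\qquad \K^i(D_k)\cong\K^i(A_0)/n_k\K^i(A_0)=\ZZ/n_k.
\]
The latter isomorphisms come from the projections $D_k\to A_0$, so they turn the restriction maps into the reductions $\ZZ/n_{k+1}\to\ZZ/n_k$. By (K4), restriction gives an isomorphism
\[
\theta:\K^i(D)\to\varprojlim\ZZ/n_k=G_\nu,
\]
which carries the image of $\K^i(A_0)$ onto $\ZZ$.

Each coordinate of $\theta$ is the definable map $\K^i(D)\to\K^i(D_k)$ followed by the inverse of a bijection $\ZZ/n_k\to\K^i(D_k)$. That bijection is definable, since its domain is a finite standard Borel space. Thus $\theta$ is analytic by Lemma~\ref{L:analytic}.

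The inclusion $SA\to D$ induces a definable homomorphism $q:\K^i(D)\to\K^i(SA)$. By \eqref{E:cone}, the kernel of $q$ is the image of $\K^i(A_0)$, and $q$ is onto because $\K^{1-i}(A_0)=0$. So $q\circ\theta^{-1}:G_\nu\to\K^i(SA)$ is an analytic surjection with kernel $\ZZ$. The induced isomorphism $G_\nu/\ZZ\to\K^i(SA)$ has the same graph, so it is analytic too. Compose it with the isomorphism of Lemma~\ref{L:suspension}.
\end{proof}

\section{UHF algebras and solenoids}\label{S:classification}

In this section we prove Theorems~\ref{T:A} and~\ref{T:B}. In both of them, (2)$\Rightarrow$(3) is part of Lemma~\ref{L:analytic}.

\subsection{UHF algebras}
A UHF algebra $A$ is the closure of a unital increasing union of matrix algebras $A_k\cong M_{n_k}(\mathbb C)$, where $n_0=1$ and $n_k\to\infty$. It is determined up to isomorphism by the least common multiple $\nu_A$ of the $n_k$, and every $\nu$ occurs \cite{Gli}.

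\begin{proof}[Proof of Theorem~\ref{T:A}]
We have $\K^1(A_k)=0$, and $\K^0(A_k)\cong\ZZ$ is generated by the class of the irreducible representation. This restricts to $n_k$ times the generator of $\K^0(A_0)$. By Proposition~\ref{P:rank-one} with $i=0$, we have $\K^0(A)=0$, and there is an analytic isomorphism $G_{\nu_A}/\ZZ\to\K^1(A)$.

If (3) holds, then Proposition~\ref{P:rigid} gives positive integers $r,s$ with $r\nu_A=s\nu_B$. Hence $M_r(A)\cong M_s(B)$, which implies (1). If (1) holds, then by (K2) the *-homomorphisms $A\to K(H)\otimes A\cong K(H)\otimes B\leftarrow B$ yield an analytic isomorphism $\K^1(A)\to\K^1(B)$. By Theorem~\ref{T:C}, it and its inverse are definable, which is (2).

Finally, take the UHF algebras whose supernatural numbers are given by Lemma~\ref{L:abstract}. Their $\K^1$-groups are abstractly isomorphic. No two of them are stably isomorphic, since we have just shown that (1) implies $\nu_A\sim\nu_B$.
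\end{proof}

\subsection{Solenoids}
For a compact metrizable space $X$ with base point $e$, let $A=C_0(X\setminus\{e\})$, so that $A^+=C(X)$, and set $\tK_i(X)=\K^i(A)$. Thus $\tK_1(X)$ is the Ext group of $X$, and $\tK_0(X)$ is that of its reduced suspension. The unreduced suspension $\Sigma X$ gives a definably isomorphic group. This follows from (K1) and Theorem~\ref{T:C}, since $SA$ is an ideal with quotient $C_0[0,1)$ in the algebra of continuous functions on $\Sigma X$ that vanish at one pole.

A \emph{$1$-dimensional solenoid} is a space homeomorphic to the Pontryagin dual $X$ of a noncyclic subgroup of $\QQ$. As $X$ is homogeneous, the base point does not matter, and we take it to be the identity. After rescaling, the subgroup has the form $\Lambda_\nu=\bigcup_kn_k^{-1}\ZZ$, where $1=n_0\mid n_1\mid\cdots$ is unbounded and has least common multiple $\nu$. This group consists of the rationals whose denominator divides $\nu$, and every $\nu$ occurs.

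\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $X$ be dual to $\Lambda_\nu$. Then $X$ is the inverse limit of the circles $X_k$ dual to $n_k^{-1}\ZZ$, and the map $X_k\to X_0$ is $z\mapsto z^{n_k}$. So $A=C_0(X\setminus\{e\})$ is the closure of the increasing union of the algebras $A_k=C_0(X_k\setminus\{1\})$. For the circle we have $\K^0(A_k)=0$, and $\K^1(A_k)\cong\ZZ$ via the Fredholm index $[\varphi]\mapsto\operatorname{index}\varphi(z)$ \cite{BDF}. By additivity of the index, restriction to $A_0$ is multiplication by $n_k$. By Proposition~\ref{P:rank-one} with $i=1$, we have $\tK_1(X)=0$, and there is an analytic isomorphism $G_\nu/\ZZ\to\tK_0(X)$.

Let $Y$ be dual to $\Lambda_\mu$. If (3) holds, then Proposition~\ref{P:rigid} gives positive integers $r,s$ with $r\nu=s\mu$. Hence $r^{-1}\Lambda_\nu=\Lambda_{r\nu}=\Lambda_{s\mu}=s^{-1}\Lambda_\mu$. So $\Lambda_\nu\cong\Lambda_\mu$, which implies (1). If (1) holds, then after a translation the homeomorphism preserves base points, and (2) follows by functoriality.

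In particular, (1) implies $\nu\sim\mu$. The solenoids associated with the supernatural numbers of Lemma~\ref{L:abstract} therefore form the required family.
\end{proof}

\end{document}
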